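\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Triv}{\operatorname{Triv}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{convention}{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{A sharp Landau theorem for skew braces}
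\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a finite skew brace whose common divisor $\theta$-graph has $v\geq 1$ vertices has order at most $(2v)^{Cv}$, for an absolute constant $C$. In particular, each non-empty graph is the $\theta$-graph of only finitely many skew braces. We also give examples of order $v^{(1-o(1))v}$, so the bound is optimal up to the value of $C$. Hence a finite skew brace $A$ has at least $c\log|A|/\log\log|A|$ orbits under the $\theta$-action, and this order of magnitude is attained. This settles the analogue for skew braces of Brauer's Problem~3, and shows that the logarithmic bound conjectured for groups fails for skew braces.
\end{abstract}

\maketitle

\section{Introduction}
The search for set-theoretic solutions of the Yang-Baxter equation goes back to a question of Drinfel'd \cite{Drinfeld}. Much of what is known about the bijective non-degenerate ones has been obtained through the braces of Rump \cite{Rump} and the skew braces of Guarnieri and Vendramin \cite{GV}. A skew brace is a set $A$ with two group operations $+$ and $\circ$ such that
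\[
a\circ(b+c)=a\circ b-a+a\circ c
\]
for all $a,b,c\in A$. Each skew brace carries a solution $r_A$, and each group becomes a skew brace on taking both operations equal.

The group $(A,\circ)$ acts on $(A,+)$ through the automorphisms $\lambda_a(b)=-a+a\circ b$. Together with additive conjugation, this gives the action $\theta_{(a,b)}(c)=a+\lambda_b(c)-a$ of $(A,+)\rtimes_\lambda(A,\circ)$. The $\theta$-orbits play the role of conjugacy classes, to which they reduce when the two operations agree. Properzi and Van Antwerpen \cite{PVA} showed that they are the points of the largest quotient of $(A,r_A)$ that is a twist solution. Following Bertram, Herzog and Mann \cite{BHM}, they attached to a finite skew brace $A$ the common divisor graph $\Theta(A)$, whose vertices are the non-trivial $\theta$-orbits, and studied how far the graph determines $A$. They found that $|A|\leq 8$ if $\Theta(A)$ is a single vertex, and $|A|=6$ if it consists of two disconnected vertices. Related finiteness conditions are studied in \cite{CPVA,MSTY}. We are not aware of any bound on $|A|$ for a general graph.

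For groups, this is a classical problem. Landau \cite{Landau} proved in 1903 that only finitely many finite groups have a given number of conjugacy classes, and Brauer's Problem~3 \cite{Brauer} asks for a good quantitative form of this theorem. Pyber \cite{Pyber} showed that a finite group $G$ has at least $c\log|G|/(\log\log|G|)^{8}$ classes. Keller \cite{Keller} lowered the exponent $8$ to $7$, and to $1$ for solvable groups. Baumeister, Mar\'oti and Tong-Viet \cite{BMT} obtained $3+\varepsilon$ in general. The conjectured bound is $c\log|G|$.

Even Landau's argument breaks down for skew braces. It needs the orbit sizes to divide the order, while the size of a $\theta$-orbit only has to divide $|A|^2$. Under this weaker condition the class equation has infinitely many solutions with three terms (Example~\ref{exa:nodivide}). Moreover, the multiplicative group can fuse a very large number of additive conjugacy classes into a few $\theta$-orbits.

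In this paper we solve both the qualitative and the quantitative problem. Let $f(v)$ be the supremum of the orders of the finite skew braces whose $\theta$-graph is non-empty and has at most $v$ vertices. Our main result, Theorem~\ref{thm:main}, states that there is an absolute constant $C$ such that
\[
v^{(1-o(1))v}\leq f(v)\leq (2v)^{Cv}.
\]
It follows that every finite skew brace $A$ with $|A|\geq4$ has at least $c\log|A|/\log\log|A|$ orbits under $\theta$, and that this cannot be improved except in the constant. In particular, the logarithmic conjecture is false for skew braces. No hypothesis is made on either group of $A$, so for groups the exponent $3+\varepsilon$ of \cite{BMT} is replaced by $1$. The proof of the upper bound depends on the classification of finite simple groups.

Section~\ref{sec:prelim} fixes notation and records what we need about simple groups, and Section~\ref{sec:linear} does the same for linear groups. In Section~\ref{sec:basic} we relate the orders of elements of $(A,\circ)$ to the additive group, and we control the number of trivial $\theta$-orbits. Section~\ref{sec:examples} contains the examples that give the lower bound.

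The last three sections prove the upper bound. As in \cite{Pyber}, we work along a chief series. However, instead of bounding all chief factors uniformly, we give each abelian factor a weight, which counts certain $\theta$-orbits that it forces to exist. In Section~\ref{sec:general} we show that the relevant weights add up to at most $3v$. In Section~\ref{sec:primes} we show that large primes cannot act on a chief factor of another characteristic, by estimating in two ways the proportion of elements of $(A,\circ)$ whose order they divide. In Section~\ref{sec:finale} we bound the size of a chief factor in terms of its weight and deduce the main theorem.

\section{Preliminaries}\label{sec:prelim}

All groups and skew braces are finite. Logarithms are taken to base $2$, and all constants implied by $O(\cdot)$ are absolute. We write $X\gg Y$ for $Y=O(X)$. For a group $X$ and a prime $s$, we denote by $\exp(X)$ the exponent of $X$, and by $\exp_s(X)$ and $\exp_{s'}(X)$ its $s$-part and its $s'$-part. An element is \emph{$s$-singular} if its order is divisible by $s$. A \emph{component} of $X$ is a subnormal quasisimple subgroup. The cyclic group of order $m$ is denoted by $C_m$.

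Let $A$ be a skew brace. Throughout the paper we write
\[
N=(A,+),\qquad G=(A,\circ),\qquad E=N\rtimes_\lambda G,
\]
where $(a,g)(b,h)=(a+\lambda_g(b),g\circ h)$. We identify $N$ with the normal subgroup $\{(a,0)\colon a\in A\}$ of $E$, and we use multiplicative notation when working inside $E$. Then $\theta$ is the conjugation action of $E$ on $N$, and the $\theta$-orbits are the conjugacy classes of $E$ contained in $N$. The elements with a trivial $\theta$-orbit form the subgroup $\Fix_\theta(A)$, which is central in $E$. The graph $\Theta(A)$ has the non-trivial $\theta$-orbits as vertices, two of them being adjacent if their sizes are not coprime. We denote by $v(A)$ the number of its vertices and by
\[
k(A)=v(A)+|\Fix_\theta(A)|
\]
the number of all $\theta$-orbits. A subgroup of $N$ that is invariant under all $\lambda_a$ is also a subgroup of $G$, because $a\circ b=a+\lambda_a(b)$.

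For $g\in G$ put
\[
g_0=(0,g),\qquad g_1=(g,g).
\]
The maps $g\mapsto g_0$ and $g\mapsto g_1$ embed $G$ in $E$ as two complements of $N$, and $Ng_0=Ng_1$. This is the trifactorised group of $A$, which is used in \cite{BPP} to recover Truman's Sylow theorem for skew braces \cite{Truman}.

\begin{rem}\label{rem:notconj}
Let $g,h\in G$ with $g\neq0$. Then $g_1$ and $h_0$ are not conjugate in $E$. Indeed, $E$ acts on the set $A$ by $(a,b)\cdot c=a+\lambda_b(c)$. In this action $h_0$ fixes $0$, while $g_1\cdot c=g\circ c\neq c$ for all $c$.
\end{rem}

For a non-abelian simple group $T$, let $\kappa(T)$ be the number of orbits of $\Aut(T)$ on $T$. When $T$ is of Lie type, $\ell$ denotes the rank of the corresponding algebraic group and $r$ the size of the field of definition, so that $\log|T|=O(\ell^2\log r)$. The next lemma collects known results.

\begin{lem}\label{lem:simple}
Let $T$ be a non-abelian simple group and $\kappa=\kappa(T)$.
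\begin{enumerate}
\item We have $|\Aut(T)|\leq|T|^2$ and $\log|\Aut(T)|=O((\log\kappa)^3)$. If $T$ is of Lie type, then $r^\ell\leq\kappa^{O(1)}$.
\item Every prime divisor of $|\Aut(T)|$ is at most $\kappa^{O(1)}$.
\end{enumerate}
Suppose further that a quasisimple group $S$ with $S/Z(S)\cong T$ has a faithful absolutely irreducible module $D$ of dimension $d$ in characteristic $p$.
\begin{enumerate}\setcounter{enumi}{2}
\item If $T$ is of Lie type in a characteristic other than $p$, then $\log|T|=O((\log d)^2)$.
\item If $T=\Alt_a$ with $a$ sufficiently large and $d<a^{3/2}$, then $S=T$ and $D$ is the non-trivial composition factor of the natural permutation module. In particular, $d\geq a-2$.
\end{enumerate}
\end{lem}

\begin{proof}
The first inequality in (1) holds because $T$ is $2$-generated. The second is due to Pyber \cite[Lemma 4.4]{Pyber}; see also \cite[Lemma 2.3]{BMT}. The third follows from the lower bound for $\kappa$ in \cite[Section 3]{BMT}, which gives $\kappa\gg r^{\ell/2}/(\ell^2\log r)$. Statement (2) follows from (1) and the order formulas if $T$ is of Lie type, and from $\kappa(\Alt_a)\geq a/3$ if $T$ is alternating. The bounds of Landazuri and Seitz \cite{LS} give $r^\ell\leq d^{O(1)}$, whence (3). Statement (4) follows from the results of James \cite{James} for $\Alt_a$ and of Wagner \cite{Wagner} for its double cover.
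\end{proof}

\begin{lem}\label{lem:defining}
Let $S$ be a quasisimple group such that $T=S/Z(S)$ is of Lie type in characteristic $p$. Then $\log|T|=O(\log\exp_{p'}(S))$. Moreover, if $\ell$ is sufficiently large, then $S$ contains $C_m\times C_m$ for $m=r^{\lfloor \ell/5\rfloor}-1$.
\end{lem}

\begin{proof}
The group $T$ has a $p'$-element of order at least $\max\{2,(r-1)/2\}$. This proves the first claim for bounded $\ell$.

Let $\ell$ be large and $i=\lfloor\ell/5\rfloor$. Then $S$ is a central quotient of a simply connected classical group, which contains $\SL_j(r)$ for some $j\geq\ell/2\geq 2i+2$. The block diagonal matrices $\operatorname{diag}(B,\det B^{-1},1,\dots,1)$, with $B\in\GL_{2i}(r)$, form a subgroup of $\SL_j(r)$ that meets its centre trivially. So $S$ contains $\GL_{2i}(r)$, and hence $C_m\times C_m$. It also follows that $\exp_{p'}(S)$ is divisible by the cyclotomic values $\Phi_h(r)$ for $i<h\leq 2i$. These are pairwise coprime, as none of these $h$ divides another. Since $\Phi_h(r)\geq r^{\varphi(h)}/4$ and $\sum_{i<h\leq 2i}\varphi(h)\gg i^2$, we get $\log\exp_{p'}(S)\gg\ell^2\log r$.
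\end{proof}

We also use the following consequence of Theorem~B of Hall and Higman \cite{HH}.

\begin{lem}[Hall--Higman]\label{lem:HH}
Let $X$ be an $s$-solvable completely reducible linear group of degree $d$ in characteristic $s$. If $s$ divides $|X|$, then $d\geq s-1$.
\end{lem}

\section{Orbits of linear groups}\label{sec:linear}
In this section, we prove the facts on linear and permutation groups that will be applied to chief factors. If a group acts by automorphisms on a group $V$, we denote by $\orb(V)$ the number of its orbits on the non-identity elements. Eigenvalues are always taken in an algebraic closure.

The first statement below is the usual bound for the diameter of an orbital graph. The third is a linear counterpart of a theorem of Isaacs, Kantor and Spaltenstein on permutation groups \cite{IKS}.

\begin{lem}\label{lem:linear}
Let $V\neq0$ be a finite vector space over $\F_p$ and let $H\leq\GL(V)$.
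\begin{enumerate}
\item If $H$ is irreducible and $\mathcal{O}$ is a non-zero orbit, then $\log|V|\leq\orb(V)\log(|\mathcal{O}|+1)$.
\item If $H$ contains $C_m\times C_m$ with $p\nmid m$, then some element of $H$ of order $m$ fixes a non-zero vector.
\item If $s\neq p$ is a prime divisor of $|H|$, then the proportion of $s$-singular elements in $H$ is at least $1/(2\dim V)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $B_j$ be the set of sums of at most $j$ elements of $\mathcal{O}$. These sets are $H$-invariant and increase strictly until they reach $V$. Hence $V=B_{\orb(V)}$, and clearly $|B_j|\leq(|\mathcal{O}|+1)^j$.

For (2), the group $C_m\times C_m$ has a common eigenvector over $\overline{\F}_p$. The stabilizer of this vector has cyclic quotient, so it contains an element of order $m$. This element has eigenvalue $1$.

For (3), let $\beta(h)$ be the value of the Brauer character of $V$ at the $p'$-part of $h$. Then $\beta$ is a generalized character of $H$ by \cite[Theorem 1]{Green}. Choose $j$ such that $h^j$ is the $s'$-part of $h$ for all $h\in H$. Then $\gamma(h)=\beta(h)-\beta(h^j)$ is again a generalized character. It vanishes outside the $s$-singular elements, it is non-zero on elements of order $s$, and $|\gamma(h)|\leq2\dim V$. The claim follows from $\langle\gamma,\gamma\rangle\geq1$.
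\end{proof}

\begin{lem}\label{lem:subsets}
Let $Q\leq\Sym_t$ be transitive, with $b$ orbits on subsets. Then either $t^2=O(b)$, or $t\geq5$ and $Q$ contains $\Alt_t$.
\end{lem}

\begin{proof}
If $Q$ is primitive and does not contain $\Alt_t$, then $|Q|<50t^{\sqrt t}$ by \cite[Corollary 1.1]{Maroti}, so $b\geq2^t/|Q|\gg t^2$. If $Q$ has $x\geq2$ blocks of size $y\geq2$, then $b\geq\binom{x+y}{x}$. By the symmetry of this expression we may suppose that $x\leq y$. It is then at least $y^2/2$ if $x\leq3$, and at least $y^4/24$ if $x\geq4$. In both cases $b\geq t^2/24$.
\end{proof}

For a linear group $R$, let $z(R)$ be the largest multiplicative order of an eigenvalue of an element of $R$. Let $\mu(R)$ be the maximum of $\log|S/Z(S)|$ over the components $S$ of $R$, or $0$ if there are none. The following estimate comes from the standard structure theory of primitive linear groups.

\begin{pro}\label{pro:primitive}
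Let $J\leq\GL(W)$ be an irreducible primitive linear group over $\F_p$, and let $\xi=\log|W|$. Let $\F_q$ be maximal among the subfields of $\End(W)$ normalized by $J$.
\begin{enumerate}
\item The group $J$ has at most $\log\xi$ components. For each component $S$, the space $W$ is a direct sum of copies of one faithful absolutely irreducible $\F_qS$-module.
\item If $R$ is a normal subgroup of $J$ and $\mu=\mu(R)$, then
\[
\log|R|\leq\log z(R)+O\Big(\mu+\min\big\{\mu\log\xi,\sqrt{\mu\xi}\,\big\}+(\log2\xi)^2\Big).
\]
\end{enumerate}
\end{pro}

\begin{proof}
Let $d=\dim_{\F_q}W$ and $K=C_J(\F_q)$. Then $\xi=d\log q$, and $J/K$ is cyclic of order at most $\xi$. Let $X\leq K$ be normal in $J$. The subalgebra $\F_q[X]$ of $\End(W)$ is normalized by $J$. It is semisimple since $J$ is irreducible, simple since $J$ is primitive, and has centre $\F_q$ by maximality. In particular, if $X$ is abelian, then $X\leq\F_q^\times$.

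Let $S_1,\dots,S_u$ be the components of $J$. They lie in $K$, and we apply the previous observation to their product. Each $\F_q[S_i]$ is semisimple by Clifford's theorem, and its centre commutes with every $S_j$, so this centre is $\F_q$. Thus $\F_q[S_i]$ is a full matrix algebra over $\F_q$, of degree $d_i\geq2$, say. These algebras generate their tensor product, so $d_1\cdots d_u\leq d$. This proves (1). Order the components so that $d_1$ is largest. For $i\geq2$ we have $2^{u-2}d_i^2\leq d$, and hence $\log|S_i|\leq d_i^2\log q\leq2^{2-u}\xi$. Since $u\leq\log\xi$ and $u2^{-u/2}$ is bounded,
\begin{equation}\label{eq:components}
\begin{aligned}
\sum_{S_i\leq R}\log|S_i/Z(S_i)|&\leq\mu+u\min\{\mu,2^{2-u}\xi\}\\
&=\mu+O\big(\min\{\mu\log\xi,\sqrt{\mu\xi}\,\}\big).
\end{aligned}
\end{equation}

Let $R_0=R\cap K$, let $F_0$ be the Fitting subgroup of $R_0$, and let $Z_0=R\cap\F_q^\times$. Then $|Z_0|\leq z(R)$, and every characteristic abelian subgroup of $R_0$ lies in $Z_0$. It follows that $F_0$ has class at most two and centre $Z_0$. Representatives of distinct cosets of $Z_0$ in $F_0$ are eigenvectors, with distinct characters, for the conjugation action of $F_0$ on $\End_{\F_q}(W)$. Hence $|F_0:Z_0|\leq d^2$. The number of automorphisms of $F_0$ that centralize $Z_0$ is therefore at most
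\[
|\Aut(F_0/Z_0)|\,|\Hom(F_0/Z_0,Z_0)|\leq d^{4\log d+2}.
\]
The generalized Fitting subgroup of $R_0$ is the product of $F_0$ and the $S_i$ contained in $R$, and its centralizer in $R_0$ is $Z_0$. Using Lemma~\ref{lem:simple}(1), we obtain
\[
|R|\leq\xi\cdot z(R)\cdot d^{4\log d+2}\cdot u!\prod_{S_i\leq R}|S_i/Z(S_i)|^2.
\]
Now (2) follows from \eqref{eq:components}.
\end{proof}

\section{Element orders and fixed points in skew braces}\label{sec:basic}
In this section, we prove three properties that distinguish the $\theta$-action from an arbitrary action by automorphisms. The first says that $E$, and in particular $G$, cannot have elements of much larger prime power order than $N$.

\begin{lem}\label{lem:exponent}
Let $A$ be a skew brace and let $s^a>1$ be the largest power of the prime $s$ dividing $|A|$. Then $\exp_s(E)\leq a\exp_s(N)$.
\end{lem}

\begin{proof}
Put $m=s^{\lfloor\log_sa\rfloor}\exp_s(N)$. Every $s$-element of $E$ lies in a coset $Ng_0$ for some $s$-element $g\in G$. Let $Q$ be a Sylow $s$-subgroup of $N\langle g_0\rangle$ containing $g_0$ and let $P=Q\cap N$. Then $Q=P\langle g_0\rangle$, so $\gamma_2(Q)=[P,Q]$ and $\gamma_{a+1}(Q)=1$. For $x\in P$, the Hall--Petrescu formula gives
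\[
x^mg_0^m=(xg_0)^m\,c_2^{\binom m2}c_3^{\binom m3}\cdots c_m,\qquad c_i\in\gamma_i(Q)\leq P.
\]
If $2\leq i\leq a$, then $\binom mi$ is divisible by $m/\gcd(m,i)$, and hence by $\exp_s(N)$. Therefore $(xg_0)^m=g_0^m$.

By Sylow's theorem, every $s$-element of $Ng_0$ is conjugate to some $xg_0$ with $x\in P$, so its $m$-th power is conjugate to $g_0^m$. In particular, $g_1^m$ is conjugate to $g_0^m$. By Remark~\ref{rem:notconj} this forces $g_0^m=1$. Thus the order of every $s$-element of $E$ divides $m$.
\end{proof}

\begin{lem}\label{lem:fixedpoint}
Let $A$ be a skew brace such that $N$ has a normal Sylow $s$-subgroup $P$. If $g\in G$ is $s$-singular, then $C_P(g_0)\neq1$ or $C_P(g_1)\neq1$.
\end{lem}

\begin{proof}
Let $x$ and $y$ be the $s$-part and the $s'$-part of $g$. Since $P$ is characteristic in $N$, the set $P$ is also a Sylow $s$-subgroup of $G$. Replacing $g$ by a conjugate, we may assume that $x$ lies in it, so that $Px_0=Px_1$. Put
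\[
X=P\langle g_0,g_1\rangle\leq N\langle g_0\rangle,\qquad Q=P\langle x_0\rangle=P\langle x_1\rangle.
\]
Then $Q/P$ is central in $X/P$, and $Q$ is a normal Sylow $s$-subgroup of $X$. By the Schur--Zassenhaus theorem, $Q$ has complements $Y_0\ni y_0$ and $Y_1\ni y_1$ in $X$, and they are conjugate. By coprime action, $Q=PC_Q(Y_i)$ for $i=0,1$.

Suppose that $C_P(g_i)=1$ for $i=0,1$. The $s$-element $x_i$ acts on the $s$-group $C_P(y_i)$ without non-trivial fixed points, so $C_P(y_i)=1$. Hence $C_Q(Y_i)\leq C_Q(y_i)=\langle x_i\rangle$, and equality holds because $C_Q(Y_i)$ covers $Q/P\cong\langle x_i\rangle$. Thus $\langle x_0\rangle$ and $\langle x_1\rangle$ are conjugate. As $x\neq0$, this contradicts Remark~\ref{rem:notconj}.
\end{proof}

The graph $\Theta(A)$ does not see the trivial orbits. The next result allows us to assume that there are few of them.

\begin{pro}\label{pro:largefix}
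Let $A$ be a skew brace with $v=v(A)\geq1$. If $|\Fix_\theta(A)|>v^2$, then $|A|\leq v^32^{5v}$.
\end{pro}

\begin{proof}
Let $Z=\Fix_\theta(A)$, let $p$ be a prime divisor of $|N:Z|$, and write $Z=Z_p\times Z_{p'}$. If $x\in N\setminus Z$ is a $p$-element, then the elements $x+z$ with $z\in Z_{p'}$ lie in distinct non-trivial orbits. So $m=|Z_{p'}|$ is at most $v$. If $|N:Z|$ had a second prime divisor, we would get $|Z|\leq v^2$. Hence $N/Z$ is a $p$-group, and $N=P\times Z_{p'}$ with $P$ the Sylow $p$-subgroup of $N$.

The group $E$ has $v/m$ orbits on $P\setminus Z_p$. Let $E_P$ be the $p$-subgroup $\{(a,g)\colon a,g\in P\}$. As $E_PZ_{p'}$ has index $m$ in $E$ and $Z_{p'}$ acts trivially, $E_P$ has at most $v$ orbits on $P\setminus Z_p$. Put $j=|P:Z_p|$. Each factor of an $E_P$-chief series from $Z_p$ to $P$ is central of order $p$ and accounts for at least $p-1$ orbits. Therefore $j\leq p^{v/(p-1)}\leq2^v$.

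Choose $x\in P\setminus Z_p$ such that $x+Z_p$ is $E_P$-invariant. Then $\phi(e)=-x+\theta_e(x)$ defines a homomorphism $E_P\to Z_p$. The orbits in $x+Z_p$ are cosets of its image, so $|\phi(E_P)|\geq|Z_p|/v$. The restriction of $\phi$ to the subgroup $P$ of $N$ vanishes on $Z_p$, so its image has order at most $j$. Consequently, the homomorphism
\[
\psi\colon(P,\circ)\to Z_p,\qquad\psi(g)=\phi(g_0)=-x+\lambda_g(x),
\]
has image of order at least $|Z_p|/(vj)$, and kernel of order at most $vj^2$. For $z\in Z_p$ we have
\[
z\circ x=z+x+\psi(z)=x+z+\psi(z)=x\circ z\circ\psi(z).
\]
So $\psi(z)$ is a commutator in $(P,\circ)$ and lies in $\ker\psi$. Thus $|\psi(Z_p)|\leq vj^2$, and the whole image of $\psi$ has order at most $vj^3$. It follows that $|Z_p|\leq v^2j^4$ and $|A|=mj|Z_p|\leq v^3j^5$.
\end{proof}

\section{Large skew braces with small graphs}\label{sec:examples}
In this section, we give two examples in which $\theta$-orbits behave differently from conjugacy classes. The first explains why the class equation does not suffice for our problem.

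\begin{exa}\label{exa:nodivide}
Let $A$ have additive group $\Z/3\Z\times\Sym_3$ and multiplication $(a,\sigma)\circ(b,\tau)=(a+\operatorname{sgn}(\sigma)b,\sigma\tau)$. Then $|A|=18$, and the $\theta$-orbit of $(1,(123))$ has size $4$. So in general we only know that the orbit sizes divide $|A|^2$. The equation $3xy=1+x^2+y^2$ has infinitely many solutions in positive integers, and each of them writes $3xy$ as a sum of three divisors of $(3xy)^2$, one of which is $1$.
\end{exa}

The skew braces in the next proposition have cyclic multiplicative group, and thus belong to the class studied by Tsang \cite{Tsang}. What matters here is their number of $\theta$-orbits.

\begin{pro}\label{pro:example}
Let $p$ be an odd prime and $l\geq1$. Let $U$ be the subgroup of order $p-1$ of $(\Z/p^l\Z)^\times$. Then the set $A_{p,l}=\Z/p^l\Z\times U$, with the operations
\begin{align*}
(x,\sigma)+(y,\tau)&=(x+\sigma y,\sigma\tau),\\
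(x,\sigma)\circ(y,\tau)&=(x+y+pxy,\sigma\tau),
\end{align*}
is a skew brace of order $p^l(p-1)$. It satisfies $v(A_{p,l})=l+p-2$ and $k(A_{p,l})=l+p-1$.
\end{pro}

\begin{proof}
Both operations are group laws, and
\[
-(x,\sigma)+(x,\sigma)\circ(y,\tau)=\big(\sigma^{-1}(1+px)y,\tau\big).
\]
Multiplying the first coordinate by a unit is an automorphism of the additive group, so $A_{p,l}$ is a skew brace. The $\theta$-action preserves the second coordinate. Every unit of $\Z/p^l\Z$ has the form $\sigma^{-1}(1+px)$, so two elements of $\Z/p^l\Z\times\{1\}$ are in the same orbit if and only if they have the same additive order. This gives the trivial orbit of the identity and $l$ non-trivial orbits. If $\tau\neq1$, then $1-\tau$ is a unit and
\[
(x,1)+(0,\tau)-(x,1)=\big((1-\tau)x,\tau\big).
\]
Hence each of the remaining $p-2$ sets $\Z/p^l\Z\times\{\tau\}$ is a single orbit.
\end{proof}

\begin{cor}\label{cor:lower}
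For every sufficiently large $v$ there is a skew brace $A$ with $v(A)=v$, $k(A)=v+1$ and $\log|A|\geq(1-o(1))v\log v$.
\end{cor}

\begin{proof}
Choose a prime $p$ between $v/\log v$ and $2v/\log v$ and let $l=v-p+2$. Then $\log|A_{p,l}|\geq l\log p=(1-o(1))v\log v$.
\end{proof}

\section{Bounding the order: Generalities}\label{sec:general}
The proof of the upper bound occupies three sections. In this one, we introduce the weight of a chief factor and reduce the problem to the chief factors inside the Fitting subgroup of $N$.

\begin{convention}
From now on, $A$ is a skew brace with $v=v(A)\geq1$, and
\[
k=k(A),\qquad n=\max\{k,\log|A|\}\geq2,\qquad L=\log n.
\]
We put $Z=\Fix_\theta(A)$ and let $F$ be the Fitting subgroup of $N$, so that $Z\leq F$. By a chief factor we mean a chief factor $X/Y$ of $E$ with $X\leq N$. We fix a chief series of $E$ through $Z$ and $F$, and denote by $\mathcal{V}$ the family of its factors between $Z$ and $F$. For a chief factor $V$, we denote by $H_V$ and $M_V$ the groups of automorphisms induced on $V$ by $E$ and $N$, respectively.
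\end{convention}

Let $V$ be an abelian chief factor of characteristic $p$. We regard it as a vector space over $\F_p$, of dimension at most $n$, on which $H_V$ acts irreducibly. Fix a decomposition $V=W_1\oplus\dots\oplus W_t$ into subspaces permuted by $H_V$, with $t\geq1$ as large as possible. We call these subspaces \emph{blocks} and write $W=W_1$. Let $J$ and $R$ be the groups induced on $W$ by its stabilizers in $H_V$ and $M_V$, respectively. Then $J$ is irreducible and primitive, $R$ is normal in $J$, and the kernel of the action of $M_V$ on the set of blocks embeds in $R^t$. The numbers $\orb(V)$ and $\orb(W)$ refer to the actions of $H_V$ and $J$.

\begin{defn}
Let $V$ be an abelian chief factor of characteristic $p$. Let $\delta(V)$ be the number of $H_V$-classes of $p'$-elements of $M_V$ that fix a non-zero vector. Let $c(V)$ be the number of prime powers coprime to $p$, including $1$, that are orders of elements of $C_N(V)$. The \emph{weight} of $V$ is
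\[
w(V)=\delta(V)+\orb(V)\,c(V).
\]
\end{defn}

\begin{pro}\label{pro:weights}
We have $\sum_{V\in\mathcal{V}}w(V)\leq3v$.
\end{pro}

\begin{proof}
For a normal subgroup $Y$ of $E$ contained in $N$, let $h(Y)$ be the number of $E$-orbits on $N/Y$. Let $V=X/Y\in\mathcal{V}$ have characteristic $p$. Each class counted by $\delta(V)$ contains the image of a $p'$-element $y\in N/Y$, and $y$ commutes with some $1\neq u\in V$. The elements $y$ and $yu$ have different orders and the same image in $N/X$. Since $M_V$ is a quotient of $N/X$, at least $\delta(V)$ orbits on $N/X$ lie below two or more orbits on $N/Y$. So $\delta(V)\leq h(Y)-h(X)$, and
\[
\sum_{V\in\mathcal{V}}\delta(V)\leq h(Z)-h(F)\leq v.
\]

Now fix a prime $p$ and representatives of the $E$-classes of elements of $N$ whose order is $1$ or a prime power coprime to $p$. Consider the triples $(y,V,\mathcal{O})$, where $y$ is one of these representatives, $V=X/Y\in\mathcal{V}$ has characteristic $p$ and is centralized by $y$, and $\mathcal{O}$ is an orbit of non-identity elements of $V$. Each $V$ of characteristic $p$ occurs in at least $\orb(V)c(V)$ triples. Let $X_p$ and $Y_p$ be the Sylow $p$-subgroups of the nilpotent groups $X$ and $Y$. By coprime action $X_p=Y_pC_{X_p}(y)$, so we can choose $u\in C_{X_p}(y)$ with image in $\mathcal{O}$. Then $y$ and $u$ are the $p'$-part and the $p$-part of $yu$, and hence the $\theta$-orbit of $yu$ determines the triple. This orbit is non-trivial, because $u\notin Z$. Finally, the order of $yu$ is divisible by $p$ and by at most one other prime, so a given $\theta$-orbit arises for at most two primes $p$. Therefore $\sum_{V\in\mathcal{V}}\orb(V)c(V)\leq2v$.
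\end{proof}

\begin{lem}\label{lem:chief}
Let $V$ be an abelian chief factor of characteristic $p$.
\begin{enumerate}
\item We have $\orb(V)\geq t\orb(W)$.
\item We have $z(R)\leq z(M_V)\leq n^2$. In particular, $\exp_s(M_V)\leq n^2$ for all primes $s\neq p$.
\item If a $p'$-element of $M_V$ of order $m$ fixes a non-zero vector, then $\log m\leq\big(\log(\delta(V)\dim V)\big)^2$.
\item If $S$ is a component of $R$, then $\kappa(S/Z(S))\leq n^2$. Moreover, $\log|R|=O(L^4)$.
\end{enumerate}
\end{lem}

\begin{proof}
Two non-zero vectors of $W$ are conjugate under $H_V$ only if they are conjugate under $J$. Given a non-zero $J$-orbit $\mathcal{O}$ and $1\leq j\leq t$, take a vector of $V$ with exactly $j$ non-zero block coordinates, all conjugate to elements of $\mathcal{O}$. Its $H_V$-orbit determines $j$ and $\mathcal{O}$, which proves (1).

The group $M_V$ is a union of at most $k$ classes of $H_V$, so its elements have at most $k\dim V\leq n^2$ eigenvalues in total. The set of these eigenvalues is closed under taking powers, and (2) follows.

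In (3), all powers of the given element fix a non-zero vector. Comparing their orders, we see that $m$ has at most $\log\delta(V)$ prime divisors. By the argument used for (2), every eigenvalue of the element has order at most $\delta(V)\dim V$. The same bound then holds for every prime power dividing $m$, and (3) follows.

For (4), note that $H_V$ has at most $kt\leq n^2$ orbits on the pairs $(y,W_i)$ such that $y\in M_V$ stabilizes $W_i$. Hence $R$ is a union of at most $n^2$ classes of $J$. An element of $J$ that conjugates a non-central element of $S$ into $S$ normalizes $S$, so $\kappa(S/Z(S))\leq n^2$. By Lemma~\ref{lem:simple}(1) we get $\mu(R)=O(L^3)$. As $\log|W|\leq n$, the last claim follows from (2) and Proposition~\ref{pro:primitive}.
\end{proof}

The next lemma limits the number of blocks.

\begin{lem}\label{lem:blocks}
For every abelian chief factor $V$, one of the following holds.
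\begin{enumerate}
\item $t^2=O(\orb(V))$.
\item $t=O\big((\log(\delta(V)\dim V))^6\big)$.
\item $M_V$ stabilizes every block and $\sqrt t=O(c(V)+\log|R|)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be the characteristic of $V$. Considering supports of vectors, we see that $H_V$ has at most $\orb(V)+1$ orbits on sets of blocks. By Lemma~\ref{lem:subsets}, we may assume that $t$ is large and that the group induced by $H_V$ on the blocks contains $\Alt_t$. The group induced by $M_V$ is then trivial or contains $\Alt_t$.

Suppose that it is trivial, so that $M_V$ embeds in $R^t$. Every prime $s\leq t$ divides $|E|=|N|^2$, and hence divides $|C_N(V)|$ or $|R|$. So there are at most $c(V)+\log|R|$ such primes, and (3) holds.

Suppose that it contains $\Alt_t$. Let $m$ be the product of the first $\lfloor t^{1/3}\rfloor$ odd primes different from $p$. As $t$ is large, the sum of these primes is at most $t/2$, so $\Alt_t$ contains $C_m\times C_m$. A subgroup of $M_V$ that is minimal subject to mapping onto this group is nilpotent, because the kernel lies in its Frattini subgroup. Its Sylow subgroups for the primes dividing $m$ are non-cyclic of odd order, so it contains $C_m\times C_m$. Since $\log m\geq\lfloor t^{1/3}\rfloor$, Lemmas~\ref{lem:linear}(2) and~\ref{lem:chief}(3) give (2).
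\end{proof}

We end the section by showing that the quotient $N/F$ is negligible.

\begin{pro}\label{pro:top}
We have $\log|N:F|=O(v+L^{15})$.
\end{pro}

\begin{proof}
Let $\Phi$ be the Frattini subgroup of $N$ and let $\Sigma$ be the socle of $N/\Phi$. By Gasch\"utz's theorem, $F/\Phi$ is the Fitting subgroup of $N/\Phi$ and is the abelian part of $\Sigma$. The product of the components of $N/\Phi$ has trivial centre, since that centre lies in the Frattini subgroup. Hence $\Sigma$ is the generalized Fitting subgroup of $N/\Phi$, and $C_N(\Sigma)=F$.

The group $\Sigma$ is the direct product of the non-abelian minimal normal subgroups of $N/\Phi$ and of the homogeneous components of the $N$-module $F/\Phi$. Grouping these factors into $E$-orbits, we write $\Sigma=\Sigma_1\times\dots\times\Sigma_j$. Then $2^j\leq k$, so $j\leq L$. Let $U_i$ be a minimal non-trivial $E$-invariant subgroup of $\Sigma_i$. If $\Sigma_i$ is non-abelian, then $U_i=\Sigma_i$. Otherwise, $U_i$ meets every homogeneous component in $\Sigma_i$ non-trivially. In both cases $C_N(U_i)=C_N(\Sigma_i)$. So $N/F$ embeds in $M_{U_1}\times\dots\times M_{U_j}$.

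Let $U$ be one of the $U_i$. We claim that
\begin{equation}\label{eq:MU}
\log|M_U|=O\big((v^{2/3}+L^8)L^4\big).
\end{equation}
We may assume that $E$ acts non-trivially on $U$. Then it fixes no non-identity element of $U$, so $\orb(U)\leq v$.

Suppose that $U=T^t$ with $T$ non-abelian simple. As $T$ has at least three element orders, $\binom{t+2}2\leq v+1$. Moreover $\kappa(T)\leq k$ and $t\leq n$. So $\log|M_U|\leq t\log(t|\Aut(T)|)=O(\sqrt vL^3)$ by Lemma~\ref{lem:simple}(1).

Suppose that $U$ is abelian, with $t$ blocks. By the Jordan--H\"older theorem, $U$ is isomorphic as an $E$-module to a member of $\mathcal{V}$. Hence $t\,c(U)\leq w(U)\leq3v$ by Lemma~\ref{lem:chief}(1) and Proposition~\ref{pro:weights}. Using Lemma~\ref{lem:chief}(4), the three cases of Lemma~\ref{lem:blocks} give $t^2=O(v)$, $t=O(L^6)$ and $t^{3/2}=O(v+tL^4)$, respectively. So $t=O(v^{2/3}+L^8)$ in every case. As $\log|M_U|\leq t\log(t|R|)=O(tL^4)$, this proves \eqref{eq:MU}.

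We conclude that $\log|N:F|=O(v^{2/3}L^5+L^{13})=O(v+L^{15})$.
\end{proof}

\section{Bounding the order: Large primes}\label{sec:primes}
By Lemma~\ref{lem:chief}(2), the primes that divide $|M_V|$ but not $|V|$ are at most $n^2$. In this section, we obtain a polynomial bound for the group $H_V$ as well. Throughout, $C_0\geq9$ is a sufficiently large absolute constant.

\begin{lem}\label{lem:normalsylow}
Let $s>n^{C_0}$ be a prime. Then every $s$-element of $N$ centralizes every chief factor. In particular, $N$ has a normal Sylow $s$-subgroup.
\end{lem}

\begin{proof}
If $V=T^t$ is a non-abelian chief factor, then $t\leq n$ and $\kappa(T)\leq n$, so $s$ does not divide $|\Aut(V)|$ by Lemma~\ref{lem:simple}(2). In particular, $N$ is $s$-solvable. If $V$ is abelian of characteristic different from $s$, then $s\nmid|M_V|$ by Lemma~\ref{lem:chief}(2). If $V$ has characteristic $s$, the same follows from Lemma~\ref{lem:HH}, since $M_V$ is completely reducible and $\dim V\leq n$. Thus all $s$-elements of $N$ lie in the intersection of the subgroups $C_N(V)$, which is nilpotent and normal.
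\end{proof}

\begin{lem}\label{lem:abelianaction}
Let $U$ be an abelian chief factor of characteristic $s>n^{C_0}$. Then $M_U$ is an abelian $s'$-group of exponent at most $n^2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:normalsylow}, $M_U$ is an $s'$-group. Let $U_1$ be a homogeneous component of the $M_U$-module $U$, and let $M_1$ be the group induced on it by $M_U$. The algebra spanned by $M_1$ is a full matrix algebra of some degree $e\leq n$ over a field $\F_q$ of characteristic $s$. If $e=1$, then $M_1$ is cyclic, of order at most $n^2$ by Lemma~\ref{lem:chief}(2). As $H_U$ permutes the homogeneous components transitively, the lemma follows in this case.

Suppose that $e\geq2$. Write $U_1=D\otimes_{\F_q}D'$, where $M_1$ acts faithfully and absolutely irreducibly on $D=\F_q^e$ and trivially on $D'$. The stabilizer of $U_1$ in $H_U$ has at most $n$ orbits on $U_1\setminus\{0\}$. Its subgroup of $\F_q$-linear elements has index at most $n$, and so has at most $n^2$ orbits. By the Skolem--Noether theorem, each element of this subgroup acts as $\alpha\otimes\beta$, with $\alpha$ in the normalizer $Y$ of $M_1$ in $\GL_e(q)$. Since $Y$ contains the scalars, it follows by looking at pure tensors that $Y$ has at most $n^2$ orbits on $D\setminus\{0\}$.

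An element of order $s$ in $Y$ would generate with $M_1$ an irreducible $s$-solvable group, contrary to Lemma~\ref{lem:HH}. So $Y$ is an $s'$-group and embeds in $\GL_e(\mathbb{C})$. By Jordan's theorem, it has an abelian normal subgroup $B$ whose index is bounded in terms of $e$, and by Collins \cite{Collins} the bound $(e+1)!$ is valid for $e\geq71$. Thus we may take $|Y:B|\leq e^{O(e)}\leq n^{O(e)}$.

The group $B\cap M_1$ is abelian and normal in $M_1$, so its linear constituents on $D\otimes\overline{\F}_q$ are conjugate under $M_1$. Its exponent $a$ is therefore the order of an eigenvalue, and $a\leq n^2$. For $b\in B$ and $y\in M_1$ we have $[b,y]\in B\cap M_1$, whence $[b^a,y]=[b,y]^a=1$. So $b^a$ is a scalar. As $B$ is generated by $e$ elements, $|B|\leq a^e(q-1)$. Altogether,
\[
q^e-1\leq n^2|Y|\leq n^{O(e)}(q-1).
\]
Since $e\geq2$, this gives $s\leq q\leq n^{O(1)}$, which is impossible if $C_0$ is large enough.
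\end{proof}

\begin{pro}\label{pro:fewsingular}
Let $s>n^{C_0}$ be a prime. Then the proportion of $s$-singular elements in $G$ is at most $2n^3/(s-1)$.
\end{pro}

\begin{proof}
Let $U$ be a chief factor of characteristic $s$, and let $\Omega$ be the set of elements of $E$ that fix a non-zero vector of $U$. Each of them fixes at least $s-1$ non-zero vectors, so the orbit-counting lemma gives
\begin{equation}\label{eq:omega}
|\Omega|/|E|\leq\orb(U)/(s-1).
\end{equation}

We claim that if a coset of $N$ meets $\Omega$, then a proportion at least $n^{-2}$ of it lies in $\Omega$. By Lemma~\ref{lem:abelianaction}, $U\otimes\overline{\F}_s$ is the direct sum of the common eigenspaces of $M_U$, and $H_U$ permutes them. Let $h\in H_U$ have eigenvalue $1$. Then there are an orbit of $\langle h\rangle$ on these eigenspaces, of length $j$ say, and a non-zero vector $u$ in one of its members such that $h^ju=u$. Let $\chi$ be the product of the $j$ corresponding linear characters of $M_U$. For $y\in M_U$ we have $(yh)^ju=\chi(y)u$. If $\chi(y)=1$, then $\sum_{i=0}^{j-1}(yh)^iu$ is a non-zero fixed vector of $yh$. As $\chi$ has order at most $n^2$, the claim follows.

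For $i=0,1$, the elements $g_i$ with $g\in G$ form a transversal of $N$ in $E$. By the claim and \eqref{eq:omega}, the proportion of $g\in G$ with $g_i\in\Omega$ is at most $n^2\orb(U)/(s-1)$.

Now let $U$ run through the factors of an $E$-chief series of the normal Sylow $s$-subgroup of $N$. Then $\sum_U\orb(U)\leq k\leq n$. By Lemma~\ref{lem:fixedpoint}, if $g$ is $s$-singular, then $g_0$ or $g_1$ fixes a non-zero vector in one of these factors. Summing over $U$ and $i$ gives the result.
\end{proof}

\begin{thm}\label{thm:primes}
Let $V$ be an abelian chief factor of characteristic $p$. Then every prime divisor $s\neq p$ of $|H_V|$ is at most $n^{C_0}$.
\end{thm}

\begin{proof}
Suppose that $s>n^{C_0}$. By Lemma~\ref{lem:linear}(3), the proportion of $s$-singular elements in $H_V$ is at least $1/(4n^2)$. As $s\nmid|M_V|$, the same holds in $H_V/M_V$. This group is a quotient of $E/N\cong G$, so the same holds in $G$. Proposition~\ref{pro:fewsingular} now gives $s\leq8n^5+1\leq n^9$, a contradiction.
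\end{proof}

\section{Bounding the order: Finale}\label{sec:finale}
In this section, we show that the size of a chief factor is controlled by its weight, and we derive the main theorem.

\begin{thm}\label{thm:local}
Every abelian chief factor $V$ satisfies $\log|V|=O(L\,w(V))$.
\end{thm}

\begin{proof}
Suppose not. Then there is a sequence of pairs $(A,V)$ along which $L\,w(V)=o(\log|V|)$. In this proof, asymptotic notation refers to this sequence or to a subsequence of it. We use the notation $p,t,W,J,R$ of Section~\ref{sec:general} and put $\xi=\log|W|\leq n$, so that $\log|V|=t\xi$. Since $w(V)\geq t\orb(W)c(V)$ by Lemma~\ref{lem:chief}(1), we have
\begin{equation}\label{eq:small}
L\orb(W)\,c(V)=o(\xi).
\end{equation}
In particular, $\xi\to\infty$. We will show that $\log|J|=o(\xi)$.

\medskip
\emph{Step 1: the blocks.} Put $t'=1$ if $M_V$ stabilizes every block, and $t'=t$ otherwise. We have $\orb(V)+\delta(V)=o(t\xi)$ and $\dim V\leq t\xi$. So the first two cases of Lemma~\ref{lem:blocks} give $t=o(\xi)$. In the third case $t'=1$, and $t=O(\xi^4)$ because $c(V)=o(\xi)$ and $\log|R|\leq\xi^2$. Hence, in all cases,
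\begin{equation}\label{eq:t}
t=O(\xi^4)\qquad\text{and}\qquad t'=o(\xi).
\end{equation}
A $p'$-element of $R$ that fixes a non-zero vector of $W$ lifts to a $p'$-element of $M_V$ that fixes the same vector. By Lemma~\ref{lem:chief}(3) and \eqref{eq:t}, the order $m$ of such an element of $R$ satisfies
\begin{equation}\label{eq:m}
\log m=O((\log\xi)^2).
\end{equation}

\emph{Step 2: the large components of $J$.} Suppose that, along a subsequence, $J$ has a component $S$ such that $T=S/Z(S)$ satisfies $\log|T|\gg\xi$. We claim that, for all but finitely many terms, $T$ is of Lie type in characteristic $p$ and $S\not\leq R$. By Proposition~\ref{pro:primitive}(1), $W$ is a direct sum of copies of a faithful absolutely irreducible $S$-module $D$, of dimension at most $\xi$. Sporadic groups are excluded since $\xi\to\infty$, and groups of Lie type in other characteristics are excluded by Lemma~\ref{lem:simple}(3).

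Suppose that $T=\Alt_a$ for infinitely many terms. Then $\xi=O(a\log a)$, so $a\to\infty$ and Lemma~\ref{lem:simple}(4) applies. Thus $S=\Alt_a$, the module $D$ is a section of the natural permutation module, and $a-2\leq\dim D\leq\xi$. If $\tau\in S$ is a $3$-cycle, then $\dim[D,\tau]\leq2$, and so
\[
\log|[W,\tau]|\leq\frac{2\xi}{a-2}=O(\log a).
\]
The $J$-conjugates of $\tau$ are $3$-cycles in components conjugate to $S$, so there are at most $a^3\log\xi$ of them. Hence the $J$-orbit $\mathcal{O}$ of a non-zero vector of $[W,\tau]$ satisfies $\log(|\mathcal{O}|+1)=O(\log\xi)=O(L)$. Lemma~\ref{lem:linear}(1) gives $\xi=O(L\orb(W))$, contrary to \eqref{eq:small}.

So $T$ is of Lie type in characteristic $p$, with $\ell^2\log r\gg\xi$. Suppose that $S\leq R$ for infinitely many terms. By Lemmas~\ref{lem:chief}(4) and~\ref{lem:simple}(1), we have $\ell\log r=O(L)=o(\xi)$, and hence $\ell\to\infty$. By Lemmas~\ref{lem:defining} and~\ref{lem:linear}(2), some element of $R$ of order $m=r^{\lfloor\ell/5\rfloor}-1$ fixes a non-zero vector of $W$. But $\log m\gg\ell\log r\gg\sqrt\xi$, contrary to \eqref{eq:m}. This proves the claim.

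\medskip
\emph{Step 3: the exponent of $M_V$.} The components of $R$ are components of $J$, so $\mu(R)=o(\xi)$ by Step~2. Also $\log z(R)\leq2L=o(\xi)$. By Proposition~\ref{pro:primitive}(2), $\log|R|=o(\xi)$. The exponent of $M_V$ divides $|R|\operatorname{lcm}(1,\dots,t')$, and $\log\operatorname{lcm}(1,\dots,t')=O(t')$. Therefore \eqref{eq:t} gives
\begin{equation}\label{eq:expM}
\log\exp(M_V)=o(\xi).
\end{equation}

\emph{Step 4: the exponent of $J$.} We claim that $\log\exp_{p'}(J)=o(\xi)$. Let $s\neq p$ be a prime divisor of $|J|$. Let $s^{a_s}$ be the $s$-part of $|A|$ and let $s^{e_s}=\exp_s(C_N(V))$. As $J$ is a section of $E$, Lemma~\ref{lem:exponent} gives
\begin{equation}\label{eq:expJ}
\log\exp_s(J)\leq\log a_s+\log\exp_s(M_V)+e_s\log s.
\end{equation}

Consider first the primes with $e_s\geq1$. We have $a_s\leq n$, $\exp_s(M_V)\leq n^2$ and, by Theorem~\ref{thm:primes}, $s\leq n^{C_0}$. So the right-hand side of \eqref{eq:expJ} is $O(Le_s)$. Since $\sum_se_s\leq c(V)$, these primes contribute $O(L\,c(V))=o(\xi)$ in total.

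Now consider the primes with $e_s=0$. For these, $s^{a_s}$ is the $s$-part of $|M_V|$. So $a_s\leq\log|M_V|\leq(t\xi)^2$, and $\log a_s=O(\log\xi)$ by \eqref{eq:t}. All these primes divide $\exp(M_V)$. Counting separately those below and above $\sqrt\xi$, we see from \eqref{eq:expM} that there are at most
\[
\sqrt\xi+\frac{2\log\exp(M_V)}{\log\xi}=o\Big(\frac{\xi}{\log\xi}\Big)
\]
of them. Hence $\sum_s\log a_s=o(\xi)$, while $\sum_s\log\exp_s(M_V)=o(\xi)$ by \eqref{eq:expM}. This proves the claim.

\medskip
\emph{Step 5: conclusion.} Since $z(J)$ divides $\exp_{p'}(J)$, Step~4 gives $\log z(J)=o(\xi)$. It also gives $\mu(J)=o(\xi)$. Indeed, otherwise Step~2 and Lemma~\ref{lem:defining} would yield $\log\exp_{p'}(J)\gg\xi$ along a subsequence. By Proposition~\ref{pro:primitive}(2), applied to $J$ itself, $\log|J|=o(\xi)$. But $|W|\leq1+\orb(W)|J|$, so \eqref{eq:small} gives $\xi=o(\xi)$, a contradiction.
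\end{proof}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that every finite skew brace $A$ whose graph $\Theta(A)$ has $v\geq1$ vertices satisfies
\[
|A|\leq(2v)^{Cv}.
\]
Conversely, for every sufficiently large $v$ there is a finite skew brace of order at least $v^{(1-o(1))v}$ whose $\theta$-graph has exactly $v$ vertices.
\end{thm}

\begin{proof}
The second statement is Corollary~\ref{cor:lower}. For the first, by Proposition~\ref{pro:largefix} we may assume that $|Z|\leq v^2$, so that $k\leq2v^2$. By Theorem~\ref{thm:local} and Propositions~\ref{pro:weights} and~\ref{pro:top},
\[
\log|A|=\log|Z|+\sum_{V\in\mathcal{V}}\log|V|+\log|N:F|=O(vL+L^{15}).
\]
It remains to show that $L=O(\log2v)$, since then the right-hand side is $O(v\log2v)$. This is clear if $n=k$. If $n=\log|A|$, the displayed estimate gives $n=O(v(\log n)^{15})=O(v\sqrt n)$, so $n=O(v^2)$ and again $L=O(\log2v)$.
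\end{proof}

\begin{cor}\label{cor:finite}
Up to isomorphism, only finitely many finite skew braces have a given non-empty $\theta$-graph.
\end{cor}

\begin{cor}\label{cor:brauer}
There is an absolute constant $c>0$ such that every finite skew brace $A$ with $|A|\geq4$ satisfies
\[
k(A)\geq c\,\frac{\log|A|}{\log\log|A|}.
\]
There are arbitrarily large finite skew braces with $k(A)\leq(1+o(1))\log|A|/\log\log|A|$.
\end{cor}

\begin{proof}
For the first statement we may assume that $k(A)\leq\log|A|$. Then $v(A)\geq1$, and Theorem~\ref{thm:main} gives $\log|A|\leq Ck(A)\log(2\log|A|)$. The second statement follows from Corollary~\ref{cor:lower}.
\end{proof}

\begin{rem}
Each $\theta$-orbit is a union of $\lambda$-orbits, so the lower bound in Corollary~\ref{cor:brauer} also holds for the total number of $\lambda$-orbits. On the other hand, Corollary~\ref{cor:finite} has no analogue for the $\lambda$-graph, as there are infinitely many skew braces with only one non-trivial $\lambda$-orbit \cite{PVA}. We have not determined the best constant in Theorem~\ref{thm:main}. In particular, we do not know whether the largest order is $v^{(1+o(1))v}$.
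\end{rem}

\end{document}
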